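\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{Optimal-order solvers for reaction--diffusion equations with fractional powers of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix functions, Rational approximation, Fractional Laplacian, Inner--outer iterations, Lower bounds}

\begin{abstract}
We determine, up to a constant factor and uniformly in the condition number, how many shifted inversions of a self-adjoint positive operator $\cL$ are needed to solve $\cL^\alpha u+Vu=f$ with accuracy $\eps$, when $V$ need not commute with $\cL$. For unbounded operators the answer lies asymptotically between $23/20$ and $2$ times the number that best rational approximation uses for $V=0$. For a fixed spectral interval it is of order $\ln(1/\eps)\ln\ln(1/\eps)$, so that no method converges geometrically. The upper bounds come from a single scheme, which also covers monotone Lipschitz nonlinearities. The lower bounds hold for all deterministic adaptive algorithms.
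\end{abstract}

\maketitle

\section{Introduction}

Models of anomalous diffusion seldom consist of the diffusion term alone. A typical problem is
\begin{equation}\label{nonlin}
\cL^\alpha u+F(u)=f,\qquad \alpha\in(0,1),
\end{equation}
where $\cL$ is a self-adjoint positive operator in a real Hilbert space $\cH$, such as the Dirichlet Laplacian, and $F$ is a reaction term. We normalize $\|f\|=1$ and $\sigma(\cL)\subseteq[1,\kappa]$, with $2\le\kappa\le+\infty$, and we assume that $F(0)=0$ and
\begin{equation}\label{mono}
\langle F(v)-F(w),v-w\rangle\ge0,\qquad \|F(v)-F(w)\|\le M\|v-w\|
\end{equation}
for some $M\ge1$. A sufficiently short implicit time step for a fractional diffusion equation with Lipschitz reaction has this form. The basic linear case is
\begin{equation}\label{lin}
\cL^\alpha u+Vu=f,\qquad V=V^*,\quad 0\le V\le\cI .
\end{equation}
The natural unit of cost is an \emph{inversion}, that is, the application of $(\cL+t\cI)^{-1}$ to one vector. Throughout, $\eps$ is the required accuracy and
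\[
\Lambda=\ln(1/\eps),\qquad S=\min(\Lambda,\ln\kappa).
\]

For $F=0$ the problem reduces to the rational approximation of $\lambda^{-\alpha}$. With $m$ inversions, the sinc rule of \cite{BP} and the truncated Gauss--Laguerre rule of Aceto and Novati \cite{AN} have errors $\exp(-c\sqrt m)$ independently of $\kappa$. The best uniform rational approximation (BURA) \cite{HLMMP} has $c=2\pi\sqrt\alpha$ by Stahl's theorem \cite{St}, and thus uses about $\Lambda^2/(4\pi^2\alpha)$ inversions. For fixed finite $\kappa$ the convergence is geometric \cite{BBL}. A constant reaction coefficient can be absorbed into the function to be approximated, see the survey \cite{HLM}.

When $V$ does not commute with $\cL$, the solution of (\ref{lin}) is no longer a function of $\cL$ applied to $f$. The usual remedy is to place a rational approximation inside an outer iteration. This takes $O(\Lambda)$ steps, and hence $O(\Lambda^3)$ inversions for $\kappa=+\infty$ and $O(\Lambda^2)$ for fixed $\kappa$. One can relax the inner accuracy as the iteration proceeds \cite{SS,ES}, and one can precondition with a cheaper inner iteration of fixed tolerance \cite{ESG,Cu}. These devices save useful constant factors, but a fixed fraction of the outer steps still requires an accurate approximation. Our aim is to find the true cost.

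To make the question precise, let $\cH$ be infinite dimensional. An \emph{algorithm} for (\ref{lin}) is any deterministic procedure which knows $\alpha,\kappa,\eps,f$, and which obtains information on $\cL$ and $V$ only by applying the operators
\begin{equation}\label{oracle}
V,\qquad \cL,\qquad (\cL+t_0\cI+t_1V)^{-1},\quad t_0+\min(t_1,0)>-1,
\end{equation}
to vectors of its choice (in the domain of $\cL$, for the second one). Vectors and parameters may depend arbitrarily on earlier answers. Each call of the second or third kind is counted as one inversion. Products with $V$ are free, provided that the total number of calls is bounded. We denote by $N(\eps,\kappa)$ the least number of inversions with which an algorithm can guarantee an error at most $\eps$ for all $\cL,V,f$ as above.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[(a)] There are $c,C,\eps_0>0$, depending only on $\alpha$, such that for all $\eps\le\eps_0$ and $2\le\kappa\le+\infty$
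\[
c\,\Lambda S\ln\frac{2\Lambda}{S}\le N(\eps,\kappa)\le C\,\Lambda S\ln\frac{2\Lambda}{S}.
\]
\item[(b)] For $\kappa=+\infty$, as $\eps\to0$,
\[
\left(\frac{23}{20}-o(1)\right)\frac{\Lambda^2}{4\pi^2\alpha}\le N(\eps,+\infty)\le(2+o(1))\frac{\Lambda^2}{4\pi^2\alpha}.
\]
\item[(c)] For fixed $\kappa\in[2,+\infty)$, as $\eps\to0$,
\[
(1-o(1))\frac{\ln\kappa}{2\pi^2}\,\Lambda\ln\Lambda\le N(\eps,\kappa)\le(1+o(1))\frac{\ln(16\kappa)}{2\pi^2}\,\Lambda\log_2\Lambda .
\]
\end{itemize}
The upper bounds also hold for (\ref{nonlin})--(\ref{mono}), with $C$, $\eps_0$ and the $o(1)$ terms depending on $M$. They use $O(\Lambda)$ evaluations of $F$, and only inversions $(\cL+t\cI)^{-1}$ with $t>0$.
\end{theorem}

Thus the whole nonlinear problem is solved with error $\exp(-(\pi+o(1))\sqrt{2\alpha N})$ by $N$ inversions, uniformly in $\kappa$. The reaction is nevertheless never free. It raises Stahl's count by at least $15\%$, and for fixed $\kappa$ it destroys geometric convergence.

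Several ingredients are borrowed. The schedule of our scheme is that of binary indexed trees \cite{Fe} and of relaxed power series arithmetic \cite{vdH}; the scheme can be viewed as a version with many levels of the nested iterations in \cite{ESG,Cu}. The lower bound uses Nemirovsky's resisting oracle \cite{Ne}, the Fock space of free probability \cite{VDN}, and the link between Loewner matrices and rational degree \cite{AA}. Following rank-one updates through the trace of a resolvent is an idea of \cite{BSS}. To our knowledge, both the upper and the lower bounds of Theorem~\ref{main} are new.

We introduce the scheme in Section~\ref{S2} and count its inversions in Section~\ref{S3}. Section~\ref{S4} contains an inequality for general families of matrices. In Section~\ref{S5} we show that every algorithm produces such a family, and in Section~\ref{S6} we deduce the lower bounds.

\section{The dyadic approach}\label{S2}

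Setting $\gamma=M^2$ and
\[
\cG=(1+\gamma)(\cL^\alpha+\gamma\cI)^{-1},\qquad \Phi(v)=\frac{f+\gamma v-F(v)}{1+\gamma},
\]
we write (\ref{nonlin}) as $u=\cG\Phi(u)$. We have $\|\cG\|\le1$, and by (\ref{mono}) the map $\Phi$ has Lipschitz constant at most
\[
q=\frac{\sqrt{\gamma^2+M^2}}{1+\gamma}=\frac{M}{\sqrt{1+M^2}}<1 .
\]
Hence the solution exists and is unique. Testing (\ref{nonlin}) with $u$ gives $\|u\|\le1$, so that $x=\Phi(u)$ satisfies $\|x\|\le2$.

For an integer $k\ge1$ let $2^{\nu(k)}$ be the largest power of two dividing $k$, and put $k'=k-2^{\nu(k)}$. Given linear approximations $\cR_0,\cR_1,\dots$ of $\cG$, we start from $x_0=u_0=0$ and compute
\begin{equation}\label{scheme}
x_k=\Phi(u_{k-1}),\qquad u_k=u_{k'}+\cR_{\nu(k)}(x_k-x_{k'}),\qquad k=1,2,\dots
\end{equation}
The error committed at step $k$ is inherited only by the next $2^{\nu(k)}-1$ iterates. For this reason half of the steps can use a crude approximation $\cR_0$, a quarter a slightly better one, and so on.

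\begin{proposition}\label{P1}
Let $\sqrt q\le p<1$ and $\eta=(1-\sqrt q)/2$, and suppose that
\begin{equation}\label{tol}
\|\cR_\nu-\cG\|\le\eta\,2^{-\nu-1}p^{2^{\nu+1}},\qquad \nu\ge0 .
\end{equation}
Then $\|u_k-u\|\le2p^k$ and $\|x_k-x\|\le2p^k$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Both bounds hold for $k=0$. If they hold up to $k-1$, then $\|x_k-x\|\le2qp^{k-1}\le2\sqrt q\,p^k$. Let $j$ run over the positive members of the sequence $k,k',(k')',\dots$ By (\ref{scheme}),
\[
u_k-\cG x_k=\sum_j(\cR_{\nu(j)}-\cG)(x_j-x_{j'}).
\]
Each $j$ is obtained from $k$ by clearing its lowest binary digits. Therefore the numbers $\nu(j)$ are distinct, and $k<j+2^{\nu(j)}=j'+2^{\nu(j)+1}$. Since $\|x_j-x_{j'}\|\le4p^{j'}$, condition (\ref{tol}) yields $\|u_k-\cG x_k\|\le4\eta p^k$. As $u=\cG x$, we conclude that $\|u_k-u\|\le(4\eta+2\sqrt q)p^k=2p^k$.
\end{proof}

Only the pairs $(x_j,u_j)$ with $j$ in the above sequence are needed after step $k$, so $O(\ln k)$ vectors are stored.

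\section{Cost analysis for $\cL^{\alpha}$}\label{S3}

For $\chi\ge0$ let $m(\chi)$ be the least $m$ for which some function
\begin{equation}\label{stielt}
r(\lambda)=c_0+\sum_{j=1}^m\frac{c_j}{\lambda+\vartheta_j},\qquad c_0\ge0,\quad c_j,\vartheta_j>0,
\end{equation}
satisfies $|r(\lambda)-\lambda^{-\alpha}|\le e^{-\chi}$ on $[1,\kappa]$. We need two known results.

First, the best approximation of type $(m,m)$ on $[1,+\infty)$ has error at most $C_\alpha e^{-2\pi\sqrt{\alpha m}}$ \cite{St}, and it has the form (\ref{stielt}) \cite[Prop.~2.1]{HLMMP}.

Second, for finite $\kappa$ there is an interpolant of the form (\ref{stielt}) with relative error at most $8\rho^{2m}/(1-2\rho^{2m})^2$ whenever $2\rho^{2m}<1$ \cite[Cor.~2.4]{BBL}. Here $\rho=\exp(-1/\mathrm{cap}((-\infty,0],[1,\kappa]))$, and $\rho\le\exp(-\pi^2/\ln(16\kappa))$ by \cite{BT}. Consequently,
\begin{equation}\label{degree}
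m(\chi)\le1+\min\left(\frac{(\chi+O(1))^2}{4\pi^2\alpha},\ \frac{\ln(16\kappa)}{2\pi^2}(\chi+4)\right).
\end{equation}

Given $r$ as in (\ref{stielt}), put $\tilde r=(1+\gamma)r/(1+\gamma r)$. The map $z\mapsto z/(1+\gamma z)$ is $1$-Lipschitz on $[0,+\infty)$, so $\|\tilde r(\cL)-\cG\|\le(1+\gamma)e^{-\chi}$. Moreover, $r$ is real only on the real axis, is positive on $[0,+\infty)$, and has negative derivative between its poles. The poles of $\tilde r$ are therefore simple and negative, and $\tilde r(\cL)$ is applied with $m$ independent inversions.

\begin{proposition}\label{P2}
With approximations $\cR_\nu$ of this form, the scheme (\ref{scheme}) attains the upper bounds of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\alpha$ and $M$. Let $\Lambda_1=\Lambda+\ln(2/q)$, and define the integer $J$ and the number $p$ by
\[
\frac{2\Lambda_1}{\ln(1/q)}\le2^J<\frac{4\Lambda_1}{\ln(1/q)},\qquad p=\exp(-2^{-J}\Lambda_1).
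\]
Then $p\ge\sqrt q$, and Proposition~\ref{P1} gives $\|u_{2^J-1}-u\|\le2e^{-\Lambda_1}/p\le\eps$. The number of steps is $O(\Lambda)$.

Put $a_\nu=2^{\nu+1-J}\Lambda_1$, which is comparable to $2^\nu$. Condition (\ref{tol}) is met with $m(\chi_\nu)$ inversions, where $\chi_\nu=a_\nu+O(\nu+1)$. Exactly $2^{J-1-\nu}=\Lambda_1/a_\nu$ of the steps use $\cR_\nu$. The total number of inversions is thus
\begin{equation}\label{total}
\Lambda_1\sum_{\nu=0}^{J-1}\frac{m(\chi_\nu)}{a_\nu}.
\end{equation}
By the first bound in (\ref{degree}), the terms of the sum are at most $a_\nu/(4\pi^2\alpha)+O(\nu+1)$. Since $\sum a_\nu\le2\Lambda_1$, the total is at most $2\Lambda^2/(4\pi^2\alpha)+O(\Lambda\ln^2\Lambda)$, which proves (b).

By the second bound, the sum is at most $(J+O(1))\ln(16\kappa)/(2\pi^2)$. Since $J=\log_2\Lambda+O(1)$, this proves (c).

Together, the two bounds show that the terms are $O(\min(a_\nu,S))$. Those with $a_\nu\le S$ add up to $O(S)$, and there are at most $1+\log_2(\Lambda_1/S)$ others. This proves (a).
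\end{proof}

\begin{remark}
The scheme does not rely on best approximations. The rules of \cite{BP,AN} have the form (\ref{stielt}) too. For any such family whose degree grows like $c\chi^2$, formula (\ref{total}) gives $(2+o(1))c\Lambda^2$ inversions, that is, twice the cost of one application of $\cL^{-\alpha}$ by the same rule.
\end{remark}

\section{A lower bound for a general family of matrices}\label{S4}

We write $\preceq$ for the usual order of real symmetric matrices. The next result counts the rank-one steps needed to keep a decreasing matrix between two shrinking barriers.

\begin{proposition}\label{P3}
Let $\ell_1,\dots,\ell_n\ge1$, $K=2n(\Lambda+1)$ and $\tau=3\Lambda/10$. Let $Q_0\succeq Q_1\succeq\dots\succeq Q_N$ be matrices of order $n$ whose consecutive differences have rank at most one. Suppose that a nondecreasing function $i:[0,\Lambda]\to\{0,\dots,N\}$ satisfies
\begin{equation}\label{corridor}
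K\diag(e^{-2s-2\ell_j})\preceq Q_{i(s)}\preceq K^{-1}e^{-2s}I,\qquad 0\le s\le\Lambda .
\end{equation}
Then, with $\mathsf n(x)=\#\{j:\ell_j\le x\}$,
\begin{equation}\label{count}
N+1\ge\Lambda\int_0^\tau\frac{\mathsf n(x)}{x^2}\,dx+\frac43\,\mathsf n(\tau)+\frac1\tau\int_{\Lambda-\tau}^{\Lambda}\mathsf n(x)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Call $j$ \emph{low} if $\ell_j\le\tau$ and \emph{high} otherwise. The right-hand side of (\ref{count}) equals
\begin{equation}\label{count2}
\sum_{j\ \mathrm{low}}\left(\frac{\Lambda}{\ell_j}-1\right)+\sum_{j\ \mathrm{high}}\min\left(1,\frac{(\Lambda-\ell_j)_+}{\tau}\right),
\end{equation}
as one checks for each $j$ separately. For $\theta\in[0,1]$ define
\[
y_j=s+\theta\ell_j\quad(j\text{ low}),\qquad y_j=\ell_j+\theta\tau\quad(j\text{ high}),
\]
and set
\[
E=\diag(e^{y_j}),\qquad G=(I+EQ_{i(s)}E)^{-1},\qquad \Psi(s)=\int_0^1\tr G\,d\theta .
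\]
We have $0\preceq G\preceq I$. Since inversion reverses the order, (\ref{corridor}) implies
\begin{equation}\label{entries}
G_{jj}\ge1-\frac1K\quad\text{if }y_j\le s,\qquad G_{jj}\le\frac1K\quad\text{if }y_j\ge s+\ell_j .
\end{equation}

When $i(s)$ jumps by $d$, the matrix $G$ increases by a matrix of rank at most $d$ and norm at most one. Hence the jumps of $\Psi$ add up to at most $N$.

Between the jumps, differentiation of the inverse gives
\[
\frac{\partial G_{jj}}{\partial y_k}=-2A_{jk},\qquad A_{jk}=\delta_{jk}G_{jj}-G_{jk}^2=A_{kj}.
\]
Put $b_j=\min(\ell_j,\tau)$, and let $w_j=1/\ell_j$ for low $j$ and $w_j=0$ for high $j$. Then $\partial_\theta y_j=b_j$ and $\partial_sy_j=w_jb_j$. It follows that
\begin{align*}
\partial_\theta\sum_jw_jG_{jj}-\partial_s\tr G&=2\sum_{j,k}A_{jk}(w_k-w_j)b_k\\
&=-\sum_{j,k}G_{jk}^2(w_k-w_j)(b_k-b_j)\ge0,
\end{align*}
because $w_j$ is a nonincreasing and $b_j$ a nondecreasing function of $\ell_j$. We integrate over $\theta$ and use (\ref{entries}) for the low indices at $\theta=0$ and $\theta=1$. This yields $\Psi'(s)\le-(1-2/K)\sum_jw_j$, and so
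\[
N\ge\Psi(\Lambda)-\Psi(0)+\Lambda\left(1-\frac2K\right)\sum_{j\ \mathrm{low}}\frac1{\ell_j}.
\]
Finally we apply (\ref{entries}) to the high indices. It shows that $\Psi(0)\le\mathsf n(\tau)+n/K$, and that $\Psi(\Lambda)$ is at least the second sum in (\ref{count2}) minus $n/K$. The terms containing $1/K$ amount to at most $2n(\Lambda+1)/K=1$.
\end{proof}

\section{A model problem}\label{S5}

From now on $\Lambda$ is larger than a constant depending only on $\alpha$. We set
\begin{equation}\label{param}
T=\min(\ln\kappa,\Lambda/\alpha),\qquad h=\Lambda^{-2},\qquad n=\lfloor T/h\rfloor,\qquad \beta=\frac15,
\end{equation}
and we consider the $2n$ points of $[1,\kappa]$ given by
\[
\lambda_a=e^{(a-1)h},\qquad \mu_a=e^{(a-1)h+h/4},\qquad a=1,\dots,n .
\]
For a function $\varphi$ on these points, $\langle\varphi\rangle$ denotes its mean value. With $g(\lambda)=(\lambda^\alpha+1/2)^{-1}$ we form the scaled Loewner matrix
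\begin{equation}\label{loewner}
B_{ab}=\sqrt{\lambda_a\mu_b}\;\frac{g(\lambda_a)-g(\mu_b)}{\lambda_a-\mu_b},\qquad a,b=1,\dots,n .
\end{equation}

\subsection{The operators}

Let $\mathcal E$ be the space of real functions on the $2n$ points, with squared norm $\langle\varphi^2\rangle$. Let $\Omega$ be a unit vector spanning $\mathcal E^{\otimes0}$, and put
\[
\cF=\bigoplus_{k\ge1}\mathcal E^{\otimes k}=\mathcal E\otimes(\R\Omega\oplus\cF).
\]
An element $v\in\cF$ is thus a function on the $2n$ points whose \emph{values} $v(\lambda)$ lie in $\R\Omega\oplus\cF$. We define
\[
(\cA v)(\lambda)=\lambda v(\lambda),\qquad (\cC v)(\lambda)=v,\qquad f(\lambda)=\Omega .
\]
The operator $\cC$ is an isometry, and $\cC^*v$ is the component in $\cF$ of the mean of the values of $v$. In particular $\cC^*\varphi(\cA)\cC=\langle\varphi\rangle\cI$ and $\cC^*\varphi(\cA)f=0$. For $\varphi>0$ and $\zeta\in\R$ this gives
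\begin{equation}\label{factor}
\bigl(\cI+\zeta\cC^*\varphi(\cA)\bigr)\bigl(\varphi(\cA)^{-1}+\zeta\cC\bigr)=\varphi(\cA)^{-1}+\zeta^2\langle\varphi\rangle\cI+\zeta(\cC+\cC^*).
\end{equation}

As reaction operator we take
\[
V=\gamma_0\cI+\beta(\cC+\cC^*),\qquad \gamma_0=\frac12+\beta^2\langle g\rangle .
\]
Since $0<g\le2/3$, we have $0\le\gamma_0-2\beta$ and $\gamma_0+2\beta\le1$, so that $0\le V\le\cI$. For $\varphi=g$ and $\zeta=\beta$ the right-hand side of (\ref{factor}) is $\cA^\alpha+V$. The first factor on the left is invertible and fixes $f$. Therefore the solution of $\cA^\alpha u+Vu=f$ satisfies $g(\cA)^{-1}u+\beta\cC u=f$, that is,
\begin{equation}\label{selfsim}
u(\lambda)=g(\lambda)(\Omega-\beta u).
\end{equation}

\subsection{The subspaces generated by inversions}

Let $W_0$ be the closed span of the vectors $\cC^kf$, $k\ge0$. Given $W_{i-1}$, choose $v\in W_{i-1}$ and let $v_i$ be either $\cA v$ or $(\cA+t_0\cI+t_1V)^{-1}v$, with $t_0,t_1$ as in (\ref{oracle}). Let $W_i$ be the closed span of $W_{i-1}$ and of the vectors $\cC^kv_i$, $k\ge0$. We call any sequence $W_0\subseteq\dots\subseteq W_N$ obtained in this way a \emph{chain}, and we put $\delta_i=\dist(u,W_i)$.

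\begin{proposition}\label{P4}
For every chain, $VW_i\subseteq W_i$. Moreover, let $\Gamma=8n/h$ and $\Sigma=(\beta/\Gamma)^2B^TB$. Then there are matrices $P_0\succeq\dots\succeq P_N$, whose consecutive differences have rank at most one, such that
\begin{equation}\label{sandwich}
P_0\succeq\Sigma,\qquad \delta_i^2\,\Sigma\preceq P_i\preceq\delta_i^2I,\quad i=0,\dots,N .
\end{equation}
\end{proposition}

\begin{proof}
Define maps $\Delta_b$ and $\varrho$ from $\cF$ to $(\R\Omega\oplus\cF)^n$ by
\[
(\Delta_bv)_a=\sqrt{\lambda_a\mu_b}\;\frac{v(\lambda_a)-v(\mu_b)}{\lambda_a-\mu_b},\qquad (\varrho v)_a=\sqrt{\lambda_a}\,v(\lambda_a).
\]
The maps $\Delta_b$ vanish on $f$ and on the range of $\cC$. For real $\omega$,
\begin{equation}\label{leibniz}
\Delta_b(\cA+\omega\cI)v=\sqrt{\mu_b}\,\varrho v+(\mu_b+\omega)\Delta_bv .
\end{equation}
We prove the following two statements by induction on $i$.
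\begin{itemize}
\item[(i)] All values of the elements of $W_i$ lie in $\R\Omega\oplus W_i$.
\item[(ii)] There is a subspace $Z_i\subseteq(\R\Omega\oplus W_i)^n$, obtained from $Z_{i-1}$ by adding at most one dimension, with $Z_0=\{0\}$ and $\Delta_bW_i\subseteq Z_i$ for all $b$.
\end{itemize}
Statement (i) implies that $\cC^*\varphi(\cA)W_i\subseteq W_i$ for every $\varphi$. As $\cC W_i\subseteq W_i$, it also implies $VW_i\subseteq W_i$.

Both statements hold for $i=0$. In the inductive step it suffices to examine the values of $v_i$ and the vectors $\Delta_bv_i$. If $v_i=\cA v$, then (i) is clear, and (ii) follows from (\ref{leibniz}) with $Z_i=Z_{i-1}+\R\varrho v$.

In the other case put $t=t_0+\gamma_0t_1$ and $\zeta=\beta t_1$, so that $t-2|\zeta|>-1$. For $\omega\in[t-|\zeta|,t]$ we have $\lambda+\omega>|\zeta|$ at all the points. By the intermediate value theorem, some $\omega$ in this interval satisfies
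\[
\omega+\zeta^2\langle\varphi\rangle=t,\qquad \varphi(\lambda)=(\lambda+\omega)^{-1}.
\]
Then (\ref{factor}) is a factorization of $\cA+t_0\cI+t_1V$, whence
\[
(\cA+\omega\cI)v_i=\hat v-\zeta\cC v_i,\qquad \hat v=(\cI+\zeta\cC^*\varphi(\cA))^{-1}v .
\]
Since $\|\zeta\varphi(\cA)\|<1$, the Neumann series shows that $\hat v\in W_{i-1}$. Thus $v_i(\lambda)=\varphi(\lambda)(\hat v(\lambda)-\zeta v_i)$, which gives (i). By (\ref{leibniz}),
\[
(\mu_b+\omega)\Delta_bv_i=\Delta_b\hat v-\sqrt{\mu_b}\,\varrho v_i,
\]
which gives (ii) with $Z_i=Z_{i-1}+\R\varrho v_i$.

Now we define $P_i$ through its quadratic form,
\[
c^TP_ic=\Gamma^{-2}\dist\Bigl(\sum_bc_b\Delta_bu,\ Z_i\Bigr)^2,\qquad c\in\R^n .
\]
By (ii), the differences $P_{i-1}-P_i$ are positive semidefinite of rank at most one. By (\ref{selfsim}), $\sum_bc_b\Delta_bu=(Bc)\otimes(\Omega-\beta u)$. The norm of this vector is at least $\|Bc\|$, and its distance from $(\R\Omega\oplus W_i)^n$ is $\beta\delta_i\|Bc\|$. This proves the two lower bounds in (\ref{sandwich}).

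For the upper bound we use $\sqrt{\lambda_a\mu_b}/|\lambda_a-\mu_b|\le1/|\ln(\lambda_a/\mu_b)|\le4/h$. For every $v\in\cF$, the Cauchy--Schwarz inequality gives
\[
\Bigl\|\sum_bc_b\Delta_bv\Bigr\|^2\le\|c\|^2\,\frac{16}{h^2}\sum_{a,b}\|v(\lambda_a)-v(\mu_b)\|^2\le\Gamma^2\|c\|^2\|v\|^2 .
\]
We apply this to $v=u-w$, where $w$ is the projection of $u$ onto $W_i$, and recall that $\Delta_bw\in Z_i$.
\end{proof}

\subsection{Arbitrary algorithms}

\begin{proposition}\label{P5}
If an algorithm guarantees accuracy $\eps$ with $N$ inversions, then there is a chain with $\delta_N\le\eps$.
\end{proposition}

\begin{proof}
We answer the calls of the algorithm while maintaining two finite dimensional subspaces $Y\subset\cF$ and $X\subset\cH$, and an isometry $U:Y\to X^\perp$. Initially $Y=\R f$, $X=\{0\}$, and $Uf$ is the right-hand side given to the algorithm.

Suppose that the algorithm applies one of the operators (\ref{oracle}) to $z\in\cH$. Let $\mathcal T$ be the corresponding operator of the model problem, and let $\mathcal T_0$ be the number obtained from it by replacing $\cA$ with $1$ and $V$ with $0$. Write $z=Uw+z^\perp$, with $w\in Y$ and $z^\perp\perp UY$. We add $z^\perp$ to $X$ and $\mathcal Tw$ to $Y$. If $Y$ grows, we send its new orthogonal direction to a unit vector orthogonal to $X$ and to the previous range of $U$. The answer is $U\mathcal Tw+\mathcal T_0z^\perp$. By Proposition~\ref{P4}, after $i$ inversions $Y$ is contained in the $i$-th member of a chain. The final output is decomposed as $Uw+z^\perp$ in the same way, and $z^\perp$ is added to $X$.

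At any stage the answers are those of an admissible problem. Indeed, let $\cF'$ be the smallest $\cA$-invariant subspace containing $Y$ and $u$. It has finite dimension, because $\cA$ has only $2n$ distinct eigenvalues. Let $\Pi$ be the orthogonal projection onto $\cF'$, extend $U$ to an isometry $\cF'\to X^\perp$, and set
\[
\cL=U\cA U^*+(\cI-UU^*),\qquad \widetilde V=U\Pi VU^* .
\]
In each call both $w$ and $\mathcal Tw$ belong to $\cF'$, so $\cL$ and $\widetilde V$ reproduce all the answers. The run therefore ends, after at most $N$ inversions; if it uses fewer, we extend the chain arbitrarily. Since $u\in\cF'$, the solution of this problem is $Uu$. Hence $\eps\ge\|Uu-Uw-z^\perp\|\ge\|u-w\|\ge\delta_N$.
\end{proof}

\begin{remark}
If the algorithm makes at most $N'$ calls of all kinds, the construction uses at most $3n(N'+2)$ dimensions of $\cH$, and $n\le\Lambda^3/\alpha$. The lower bounds therefore hold for matrices of any order exceeding this number.
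\end{remark}

\section{Lower bounds for $\cL^{\alpha}$}\label{S6}

It remains to estimate the singular values $\sigma_1\ge\dots\ge\sigma_n$ of the matrix (\ref{loewner}). Constants in this section depend only on $\alpha$. We put
\[
\mathsf n_0(x)=\#\left\{j:\sigma_j\ge\tfrac12\sin(\alpha\pi)e^{-x}\right\}.
\]

\begin{proposition}\label{P6}
The matrix $B$ is nonsingular. For $1/2\le t\le T$ and $\alpha t+40\le x\le\Lambda$,
\begin{equation}\label{sv1}
\mathsf n_0(x)\ge\left(1-O(\Lambda^{-1})\right)\frac{t(x-\alpha t)}{2\pi^2}.
\end{equation}
If $\kappa=+\infty$, then uniformly for $0\le x\le\Lambda$,
\begin{equation}\label{sv2}
\mathsf n_0(x)\ge\frac{x^2}{4\pi^2\alpha}-O(\Lambda^{3/2}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(\lambda)=\lambda^{\alpha/2}g(\lambda)$, so that $\phi(\lambda)\ge\frac23\lambda^{-\alpha/2}$. A direct computation gives
\[
B_{ab}=-\phi(\lambda_a)\,k\bigl((a-b)h-h/4\bigr)\,\phi(\mu_b),\qquad k(\xi)=\frac{\sinh(\alpha\xi/2)}{\sinh(\xi/2)} .
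\]
By \cite[Eq.~3.981.5]{GR},
\[
k(\xi)=\int_{-\infty}^{+\infty}\hat k(\omega)e^{i\omega\xi}\,d\omega,\qquad \hat k(\omega)=\frac{\sin(\alpha\pi)}{\cosh(2\pi\omega)+\cos(\alpha\pi)} .
\]
The function $\hat k$ is positive, even and decreasing in $|\omega|$. For $\omega\ge\pi$ it lies between $1$ and $3$ times $\sin(\alpha\pi)e^{-2\pi\omega}$.

Consider a set of indices $a$ for which the numbers $ah$ form an arithmetic progression of step $H\le1$. Let $c$ be a real unit vector supported on this set, and let $\hat c(\omega)=\sum_ac_ae^{i\omega ah}$. The function $|\hat c|^2$ has period $2\pi/H$, and its integral over a period is $2\pi/H$. Since $h\le H$, the factor $\cos(\omega h/4)$ is at least $1/\sqrt2$ for $|\omega|\le\pi/H$ and is nonnegative for $|\omega|\le2\pi/H$. Therefore
\begin{align*}
\sum_{a,b}c_ac_b\,k\bigl((a-b)h-h/4\bigr)&=\int_{-\infty}^{+\infty}\hat k(\omega)\cos(\omega h/4)|\hat c(\omega)|^2d\omega\\
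&\ge\frac{2\pi}H\Bigl(\frac{\hat k(\pi/H)}{\sqrt2}-2\sum_{j\ge1}\hat k(2\pi j/H)\Bigr)\\
&\ge4\sin(\alpha\pi)e^{-2\pi^2/H}.
\end{align*}
If the corresponding points $\lambda_a,\mu_a$ do not exceed $e^t$, the principal submatrix of $B$ with these indices thus has smallest singular value at least $\sin(\alpha\pi)e^{-\alpha t-2\pi^2/H}$. Taking all the indices, we see that $B$ is nonsingular.

Now let $[t',t]\subseteq[0,T]$ have length at least $1/2$, and let $\alpha t+40\le x\le\Lambda$. Choose for $H$ the least multiple of $h$ which is not smaller than $2\pi^2/(x-\alpha t)$; then $H\le1$. We obtain a principal submatrix with points in $[e^{t'},e^t]$, with smallest singular value at least $\sin(\alpha\pi)e^{-x}$, and of order at least
\begin{equation}\label{block}
\frac{t-t'-2h}{H}\ge\left(1-O(\Lambda^{-1})\right)\frac{(t-t')(x-\alpha t)}{2\pi^2}.
\end{equation}
The singular values of a matrix dominate those of its submatrices, so the case $t'=0$ proves (\ref{sv1}).

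For $\kappa=+\infty$ we have $T=\Lambda/\alpha$. We apply (\ref{block}) to the intervals $[(j-1)\sqrt\Lambda,\ j\sqrt\Lambda-1]$, for all $j\ge1$ with $\alpha j\sqrt\Lambda+40\le x$. This yields $O(\sqrt\Lambda)$ blocks, whose orders add up to at least $x^2/(4\pi^2\alpha)-O(\Lambda^{3/2})$. Let $B'$ be the principal submatrix of $B$ formed by all their indices. If $a$ belongs to one block and $b$ to a later one, then $\lambda_a/\mu_b\le e^{-1}$ and
\[
B_{ab}=\bigl(g(\mu_b)-g(\lambda_a)\bigr)\sum_{l\ge0}(\lambda_a/\mu_b)^{l+1/2}.
\]
Each term is a matrix of rank at most two, and the terms with $l>2\Lambda$ contribute at most $e^{-2\Lambda}$ to each entry. The same holds when $b$ belongs to an earlier block, with $\lambda_a$ and $\mu_b$ interchanged. Summing over the block rows, we see that $B'$ differs from its block diagonal part by a matrix of rank $O(\Lambda^{3/2})$, plus a matrix of norm at most $ne^{-2\Lambda}\le\frac12\sin(\alpha\pi)e^{-x}$. Weyl's inequalities now give (\ref{sv2}).
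\end{proof}

We are ready to complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are given by Proposition~\ref{P2}. For the lower bounds let $N=N(\eps,\kappa)$. Take the chain of Proposition~\ref{P5} and the matrices $P_i$ of Proposition~\ref{P4}, written in an orthonormal basis in which
\[
\Sigma=\diag(\varsigma_j),\qquad \varsigma_j=(\beta\sigma_j/\Gamma)^2>0 .
\]
By (\ref{sandwich}) with $i=0$ we have $\delta_0>0$ and $\varsigma_j\le1$. Since $P_{i-1}-P_i$ has rank at most one, the largest eigenvalue of $P_i$ is at least the second largest eigenvalue of $P_{i-1}$. Thus (\ref{sandwich}) gives
\begin{equation}\label{jump}
\delta_i^2\ge\varsigma_2\,\delta_{i-1}^2 .
\end{equation}

For $0\le s\le\Lambda$ let $i(s)$ be the least $i$ with $\delta_i\le e^{-s}$, which exists because $\delta_N\le\eps$. Then
\[
\varsigma_2e^{-2s}\,\Sigma\preceq P_{i(s)}\preceq e^{-2s}I .
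\]
Here the left inequality follows from (\ref{sandwich}) and (\ref{jump}) if $i(s)\ge1$, and from $P_0\succeq\Sigma$ if $i(s)=0$. Hence Proposition~\ref{P3} applies to $Q_i=P_i/K$, with $\ell_j\ge1$ defined by $e^{-2\ell_j}=K^{-2}\varsigma_2\varsigma_j$.

By (\ref{sv1}) with $t=1/2$ and $x=100$, the number $\sigma_2$ is bounded below by a positive constant. By (\ref{param}), $K$ and $\Gamma$ grow at most polynomially in $\Lambda$. Consequently $\ell_j\le\ln(1/\sigma_j)+O(\ln\Lambda)$, and for some constant $C_1$
\begin{equation}\label{shift}
\mathsf n(x)\ge\mathsf n_0(x-C_1\ln\Lambda).
\end{equation}

To prove (a), we use (\ref{shift}) and (\ref{sv1}) with $t=\min(S,x/4)$. They give $\mathsf n(x)\ge c_1x\min(S,x)$ for $\sqrt\Lambda\le x\le\Lambda$. The first term in (\ref{count}) is then at least
\[
c_1\Lambda\int_{\sqrt\Lambda}^{3\Lambda/10}\frac{\min(S,x)}{x}\,dx\ge c_2\,\Lambda S\ln\frac{2\Lambda}{S},
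\]
as one sees by treating separately the cases $S\le\sqrt\Lambda$, $\sqrt\Lambda<S\le\Lambda/10$ and $S>\Lambda/10$.

To prove (b), we use (\ref{shift}) and (\ref{sv2}), which give $\mathsf n(x)\ge x^2/(4\pi^2\alpha)-O(\Lambda^{3/2})$ on $[0,\Lambda]$. We insert this in (\ref{count}), restricting the first integral to $x\ge\Lambda^{3/4}$, and find
\[
N\ge\left(\frac3{10}+\frac{12}{100}+\frac{73}{100}\right)\frac{\Lambda^2}{4\pi^2\alpha}-O(\Lambda^{7/4})=\frac{23}{20}\cdot\frac{\Lambda^2}{4\pi^2\alpha}-O(\Lambda^{7/4}).
\]

To prove (c), we take $t=T=\ln\kappa$ in (\ref{sv1}). Together with (\ref{shift}), this gives $\mathsf n(x)\ge(1-o(1))\,x\ln\kappa/(2\pi^2)$ uniformly for $\ln^2\Lambda\le x\le\Lambda$. The first term in (\ref{count}) yields the stated bound.
\end{proof}

\section{Conclusions}

We have found the order of the number of inversions needed for fractional reaction--diffusion problems, for every condition number. Letting the degree of the rational approximation follow the binary digits of the iteration counter lowers the cost from $O(\Lambda^3)$ to twice that of one BURA application, and no algorithm based on (\ref{oracle}) can improve the order.

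The lower bounds are worst-case statements about operators accessed through (\ref{oracle}). They do not constrain methods that exploit further structure of a particular discretization, such as a hierarchy of meshes. The exact constants in parts (b) and (c) of Theorem~\ref{main} remain open: our bounds differ by the factor $40/23$ in (b), and by a factor tending to $1/\ln2$ for large $\kappa$ in (c).

\end{document}
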